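\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Ric}{\mathrm{Ric}}

\title[Non-proper Busemann functions]{An elementary construction of non-proper Busemann functions in positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan and Wei showed that in every dimension $n\ge 4$ some open manifold of positive Ricci curvature has a non-proper spherical Busemann function. We give a short proof. The metric is given by an algebraic formula, and non-properness follows from the triangle inequality, with no use of curvature or of the geodesic equation. The method also gives such examples with a unique polar asymptotic cone for every $n\ge 4$.
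\end{abstract}

\maketitle

Let $N$ be an open manifold, that is, a connected, complete, noncompact Riemannian manifold. A point $p\in N$ determines the \textit{Busemann function} and the \textit{spherical Busemann function}
$$b_p(q)=\sup_c \lim_{t\to\infty}\big[t-d(q,c(t))\big],\qquad \hat b_p(q)=\lim_{t\to\infty}\big[t-d(q,S_t(p))\big].$$
Here $c$ runs over the unit speed rays from $p$, and $S_t(p)=\{z: d(p,z)=t\}$. Either function is called proper if its sublevel sets are compact.

Both functions are proper if the sectional curvature is nonnegative, by Cheeger-Gromoll \cite{CGsoul}. Under $\Ric\ge 0$, properness was obtained by Shen \cite{Shen96} for Euclidean volume growth and by Sormani \cite{Sor98} for linear volume growth. Pan and Wei \cite{PW} proved that it fails in general. The purpose of this note is to give a simpler proof of their theorem.

\begin{thmA}[Pan-Wei]
For every $n\ge 4$, $\mathbb{R}^n$ carries a complete metric with $\Ric>0$ such that $\hat b_p$ and $b_p$ are non-proper for every point $p$.
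\end{thmA}

Our example is $\mathbb{R}^{n-1}\times\mathbb{R}$ with the metric
$$\sqrt{1+\rho^2}\,d\rho^2+\rho^2 g_S+\dfrac{dv^2}{\sqrt{1+\rho^2}},$$
where $\rho$ is the Euclidean radius on $\mathbb{R}^{n-1}$, $g_S$ is the metric of its unit sphere, and $v\in\mathbb{R}$.

Pan and Wei also found an example of dimension $16$ with a unique polar asymptotic cone \cite[Theorem B]{PW}. Changing one function in our metric gives this result in all dimensions $n\ge 4$.

\begin{thmB}
For every $n\ge 4$, the metric in Theorem A can be chosen so that its only asymptotic cone is the Euclidean half-plane based at a boundary point. In particular, this cone is polar.
\end{thmB}

We know of two earlier proofs of Theorem A. In \cite{PW}, the manifold is the universal cover of Nabonnand's example \cite{Nab80}, whose warping functions solve a nonlinear ODE built from an integral of $\arctan(u^3)/u^2$. The geodesics from the base point are classified by Clairaut's theorem, distances are reduced to those of a totally geodesic surface, and the splitting theorem \cite{CGsplit} rules out long minimal geodesics near the axis. More recently, Xue \cite{Xue1,Xue2} gave examples in all dimensions $n\ge 3$, even with $2$-positive curvature operator. These use warping functions of two variables, a second variation argument to classify the rays, and much longer curvature estimates. We do not recover Xue's stronger results.

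Our proof has two independent parts. First, we write down a warped product whose Ricci curvature is positive as soon as one radial function on Euclidean space has negative Laplacian (Proposition \ref{metric}). There is no ODE to study. Second, we show that a warped product $B\times_h\mathbb{R}$ over any open manifold $B$ has non-proper Busemann functions if $h\to 0$ at infinity, whatever its curvature (Theorem \ref{nonproper}). The point is that a long curve in $\{h\ge\epsilon\}$ can be shortened by a detour through $\{h\le \epsilon/2\}$ (Lemma \ref{detour}). This observation replaces both the classification of geodesics and the splitting theorem. The only results we quote are the Hopf-Rinow theorem and the formulas for the Ricci curvature of a doubly warped product.

Several ideas are borrowed. Our metrics satisfy Nabonnand's relation $h=df/dr$ between the two warping functions; we use $f$ as the radial coordinate, as is customary for the Schwarzschild metric, and our $W$ plays the role of $1-\varphi$ in \cite[Proposition 1.1]{PW}. The use of a decaying $h$, and the triangle inequality at a point where $h$ is small, come from \cite[Lemma 1.6 and Theorem 1.8]{PW}. The logarithmic decay and the rescaling for Theorem B follow \cite[Section 1.4]{PW}. Detours like ours were used to estimate the lengths of geodesic loops in \cite[Appendix B]{Pan21} and \cite{PWdim}.

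\section{The examples and their Busemann functions}

\subsection{Metrics from superharmonic functions}

Given an open manifold $(B,g_B)$ and a smooth function $h:B\to(0,\infty)$, we write $B\times_h\mathbb{R}$ for $B\times \mathbb{R}$ with the metric $g_B+h^2dv^2$. This metric is complete. Indeed, the curves of length at most $\ell$ from a given point project into a compact ball of $B$. There $h$ has a positive minimum, so $v$ is uniformly bounded on these curves as well.

Below, $\rho=|x|$ for $x\in\mathbb{R}^k$, a prime denotes $d/d\rho$, and
$$\Delta W=W''+(k-1)\dfrac{W'}{\rho}$$
is the Euclidean Laplacian of a radial function $W$.

\begin{prop}\label{metric}
Let $k\ge 3$. Let $W>0$ be a smooth function of $\rho^2$ with $W(0)=1$ and $\Delta W<0$ on $\mathbb{R}^k$. Then
$$g_W=\dfrac{d\rho^2}{W}+\rho^2 g_S+W\,dv^2$$
is a smooth complete metric on $\mathbb{R}^k\times\mathbb{R}$ with $\Ric>0$. It has the form $B\times_h\mathbb{R}$, where $B$ is an open manifold and $h=\sqrt W$.
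\end{prop}

\begin{proof}
For $\rho>0$ we have $(\rho^{k-1}W')'=\rho^{k-1}\Delta W<0$, so $W'<0$ and $W<1$. Hence $W^{-1}-1=\rho^2\psi$ for a smooth function $\psi\ge 0$ of $\rho^2$. The first two terms of $g_W$ add up to
$$g_B=|dx|^2+\psi\,(x\cdot dx)^2.$$
This metric on $\mathbb{R}^k$ is smooth, and it is complete because $g_B\ge |dx|^2$. Thus $g_W$ is smooth and complete.

Define $r$ by $dr=d\rho/\sqrt W$. Then $g_W=dr^2+f^2g_S+h^2dv^2$ with $f=\rho$ and $h=\sqrt{W}$. Writing a dot for $d/dr=\sqrt W\,d/d\rho$, we have
$$\dot f=h,\qquad \ddot f=\dot h=\tfrac12 W',\qquad \ddot h=\tfrac12 hW''.$$
On $\{\rho>0\}$, the Ricci tensor of a doubly warped product is diagonal, with the following eigenvalues in the $r$-direction, the $v$-direction, and the sphere directions (see \cite[Section 4.2.4]{Petersen}):
\begin{align*}
\Ric_r&=-\dfrac{\ddot h}{h}-(k-1)\dfrac{\ddot f}{f}=-\dfrac12\Delta W,\\
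\Ric_v&=-\dfrac{\ddot h}{h}-(k-1)\dfrac{\dot f\dot h}{fh}=-\dfrac12\Delta W,\\
\Ric_S&=-\dfrac{\ddot f}{f}-\dfrac{\dot f\dot h}{fh}+(k-2)\dfrac{1-\dot f^2}{f^2}=-\dfrac{W'}{\rho}+(k-2)\dfrac{1-W}{\rho^2}\ge-\dfrac{W'}{\rho}.
\end{align*}
All three are positive. Since $-W'/\rho\to-\Delta W(0)/k>0$ as $\rho\to 0$, they are bounded away from $0$ near the axis $\{\rho=0\}$. By continuity, $\Ric>0$ on the axis too.
\end{proof}

\subsection{Non-properness by the triangle inequality}

In this subsection $N=B\times_h\mathbb{R}$, where $B$ is any open manifold and $h\to 0$ at infinity in $B$. We also regard $h$ as a function on $N$.

\begin{lem}\label{detour}
For each $\epsilon>0$ there is $R>0$ such that every minimal geodesic in $N$ of length greater than $4R$ contains a point where $h<\epsilon$.
\end{lem}

\begin{proof}
Choose $y\in B$ with $h(y)\le\epsilon/2$, and then $R>0$ such that $h<\epsilon$ outside the ball of radius $R$ about $y$ in $B$. Suppose that $h\ge\epsilon$ along a minimal geodesic of length $\ell$ from $(x_0,v_0)$ to $(x_1,v_1)$. Then $\ell\ge\epsilon|v_1-v_0|$. Comparing the geodesic with the path
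$$(x_0,v_0)\longrightarrow(y,v_0)\longrightarrow(y,v_1)\longrightarrow(x_1,v_1),$$
we get
$$\ell\le R+\dfrac{\epsilon}{2}|v_1-v_0|+R\le 2R+\dfrac{\ell}{2}.$$
Thus $\ell\le 4R$.
\end{proof}

\begin{thm}\label{nonproper}
For every $p=(x,v)\in N$, both $\hat b_p$ and $b_p$ vanish on $\{x\}\times\mathbb{R}$. This set is closed and noncompact, so neither function is proper.
\end{thm}

\begin{proof}
Fix $a\in\mathbb{R}$. Let $\tau$ be the isometry of $N$ that adds $a$ to the $\mathbb{R}$-coordinate, and let $q=\tau p$. Given $\epsilon>0$, take $R$ from Lemma \ref{detour}. Let $t>4R+d(p,q)$ and $z\in S_t(p)$, so that $d(p,z)$ and $d(q,z)$ both exceed $4R$. A minimal geodesic from $p$ to $z$ contains a point $m$ with $h(m)<\epsilon$. Therefore
\begin{align*}
d(q,z)&\le d(\tau p,\tau m)+d(\tau m,m)+d(m,z)\\
&\le d(p,m)+\epsilon|a|+d(m,z)=d(p,z)+\epsilon|a|.
\end{align*}
The same argument applies with $p,q$ exchanged and $\tau^{-1}$ in place of $\tau$. Hence
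$$|t-d(q,z)|\le\epsilon|a|\quad\text{for all } z\in S_t(p).$$
Take $z$ to be a point of $S_t(p)$ nearest to $q$, or $z=c(t)$ for a ray $c$ from $p$. Letting $t\to\infty$ and then $\epsilon\to 0$ gives $\hat b_p(q)=b_p(q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $k=n-1\ge 3$ and $W=(1+\rho^2)^{-1/2}$. Then
$$\Delta W=-\dfrac{k+(k-3)\rho^2}{(1+\rho^2)^{5/2}}<0,$$
so $g_W$ is complete with $\Ric>0$ by Proposition \ref{metric}. Since $W\to 0$ as $\rho\to\infty$, Theorem \ref{nonproper} applies.
\end{proof}

\subsection{A half-plane as the asymptotic cone}

The asymptotic cones of $(N,g)$ are the pointed Gromov-Hausdorff limits of $(N,\mu_i^{-2}g,p)$ along sequences $\mu_i\to\infty$. Such a limit is polar if each of its points lies on a ray from the base point. This holds for the Euclidean half-plane $\mathbb{H}=[0,\infty)\times\mathbb{R}$ based at the origin.

\begin{proof}[Proof of Theorem B]
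Let $k=n-1\ge 3$ and $W=1/L$, where $L(\rho)=1+\frac14\ln(1+\rho^2)$. Because $L\ge 1$,
$$\Delta W=\dfrac{2(L')^2-L\,\Delta L}{L^3}=\dfrac{\rho^2-L\,[k+(k-2)\rho^2]}{2L^3(1+\rho^2)^2}<0.$$
Also $W(0)=1$ and $W\to 0$ as $\rho\to\infty$. By Proposition \ref{metric} and Theorem \ref{nonproper}, $N=(\mathbb{R}^n,g_W)$ has the properties in Theorem A.

Let $p$ be the origin. Every $\mu>0$ equals $\lambda\sqrt{L(\lambda)}$ for a unique $\lambda>0$, and $\lambda\to\infty$ as $\mu\to\infty$. Substituting $\rho=\lambda s$ and $v=\lambda L(\lambda)u$ gives
$$\mu^{-2}g_W=Q\,ds^2+\dfrac{s^2}{L(\lambda)}\,g_S+\dfrac{du^2}{Q},\qquad Q(s)=\dfrac{L(\lambda s)}{L(\lambda)}.$$
Let $d_\lambda$ be the distance of this metric, and let $P=(s,u)$, a continuous map of $N$ onto $\mathbb{H}$ with $P(p)=0$.

Fix $0<\delta<A$. The function $Q$ is increasing, and $Q(s)\to 1$ as $\lambda\to\infty$ for each $s>0$. So for large $\lambda$,
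$$Q\le(1+\delta)^2\ \text{ on }[0,3A],\qquad Q\ge(1+\delta)^{-2}\ \text{ on }[\delta,3A].$$
Let $z,z'$ lie in $\{|P|\le A\}$, and put $D=|P(z)-P(z')|\le 2A$. We claim that
$$\dfrac{D-2\delta}{1+\delta}\le d_\lambda(z,z')\le(1+\delta)(D+2\delta)+\dfrac{2\pi A}{\sqrt{L(\lambda)}}.$$

For the upper bound, move both points radially so that $s$ increases by $\delta$. Join the new points by a straight segment in $(s,u)$ with the sphere coordinate fixed, followed by an arc in the sphere factor. The segment and the arc lie in $\{\delta\le s\le 2A\}$, and the bound follows.

For the lower bound, note that on $\{s\le 3A\}$ the map $(\max\{s,\delta\},u)$ differs from $P$ by at most $\delta$ and multiplies lengths by at most $1+\delta$. If a curve from $z$ to $z'$ stays in $\{s\le 3A\}$, its image has length at least $D-2\delta$. If not, the image of its part before it first reaches $s=3A$ has length at least $2A\ge D$. This proves the claim.

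As $\delta$ is arbitrary, the distortion of $P$ on $\{|P|\le A\}$ tends to $0$ as $\lambda\to\infty$. For large $\lambda$ this set contains the $d_\lambda$-ball of radius $A/2$ about $p$, because a curve from $p$ that leaves it meets a point $z$ with $|P(z)|=A$, and then $d_\lambda(p,z)>A/2$. Since $A$ is arbitrary and $P$ is onto, $(N,\mu^{-2}g_W,p)$ converges to $(\mathbb{H},0)$ as $\mu\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGsplit} J. Cheeger and D. Gromoll. The splitting theorem for manifolds of nonnegative Ricci curvature. \textit{J. Differential Geom.}, 6:119--128, 1971.

\bibitem{CGsoul} J. Cheeger and D. Gromoll. On the structure of complete manifolds of nonnegative curvature. \textit{Ann. of Math. (2)}, 96:413--443, 1972.

\bibitem{Nab80} P. Nabonnand. Sur les vari\'et\'es riemanniennes compl\`etes \`a courbure de Ricci positive. \textit{C. R. Acad. Sci. Paris S\'er. A-B}, 291:A591--A593, 1980.

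\bibitem{Pan21} J. Pan. On the escape rate of geodesic loops in an open manifold with nonnegative Ricci curvature. \textit{Geom. Topol.}, 25:1059--1085, 2021.

\bibitem{PW} J. Pan and G. Wei. Examples of open manifolds with positive Ricci curvature and non-proper Busemann functions. arXiv:2203.15211.

\bibitem{PWdim} J. Pan and G. Wei. Examples of Ricci limit spaces with non-integer Hausdorff dimension. \textit{Geom. Funct. Anal.}, 32:676--685, 2022.

\bibitem{Petersen} P. Petersen. \textit{Riemannian Geometry}, third edition. Graduate Texts in Mathematics 171, Springer, 2016.

\bibitem{Shen96} Z. Shen. Complete manifolds with nonnegative Ricci curvature and large volume growth. \textit{Invent. Math.}, 125:393--404, 1996.

\bibitem{Sor98} C. Sormani. Busemann functions on manifolds with lower bounds on Ricci curvature and minimal volume growth. \textit{J. Differential Geom.}, 48:557--585, 1998.

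\bibitem{Xue1} R. Xue. An explicit metric on $\mathbb{R}^3$ with positive Ricci curvature and non-proper Busemann functions. arXiv:2612.41208.

\bibitem{Xue2} R. Xue. Examples of open manifolds with 2-positive curvature operator and non-proper Busemann functions. arXiv:2612.41746.

\end{thebibliography}

\end{document}
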